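\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Hh}{\widehat H}
\newcommand{\HD}{H_{\mathrm D}}
\newcommand{\HZ}{H^1_{\Z}}
\newcommand{\rB}{\mathrm B}
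\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\CH}{\mathrm{CH}}

\title{Special $L$-values without mixed motives over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scholbach has conjectured formulas for the order and the leading coefficient of the $L$-function of a motive over $\Z$, and has compared them with the conjectures of Beilinson, Soul\'e and Tate. This paper gives a short proof of the comparison, which needs the motivic $t$-structure only over $\Q$ and $\Fp$. To recover Beilinson's value formula we use Scholbach's formula for intermediate extensions, as the original argument does. We also determine exactly what follows if it is assumed for accessible motives only.
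\end{abstract}

In this paper, we give a new proof of the main theorem of \cite{Sch}. For a geometric motive $M$ over $\Z$, put $H^n(M)=\Hom(\one,M[n])$, let $\chi(M)$ be the Euler characteristic of these groups, and put $M^\dagger=M^\vee(1)$. Our notation is cohomological: the motive called $M$ in \cite{Sch} is our $M^\vee$. The theorem concerns the following conjecture, whose terms are recalled in Sections \ref{s:Ar} and \ref{s:L}.

\begin{conjecture}[Scholbach]\label{c:main}
Every geometric motive $M$ over $\Z$ has the following properties.
\begin{itemize}
\item[(P)] The Arakelov pairings $\Hh^n(M)\times H^{2-n}(M^\dagger)_\RR\to\RR$, $n\in\Z$, are perfect pairings of finite-dimensional spaces.
\item[(O)] The space $H^*(M^\dagger)$ is finite-dimensional, $L(M,s)$ continues meromorphically to $s=0$, and $\ord_{s=0}L(M,s)=-\chi(M^\dagger)$.
\item[(S)] One has $L^*(M)\,\Pi(M)\in\Q^\times$, where $L^*(M)$ is the leading coefficient at $s=0$ and $\Pi(M)$ is the determinant of the Arakelov pairings.
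\end{itemize}
\end{conjecture}

Call a motive over $\Z$ \emph{vertical} if its generic fibre is zero. The triangulated category $\cA$ of \emph{accessible} motives is generated by the vertical motives and the motives $h(\cY)(m)$, with $\cY/\Z$ regular, projective and flat. It is contained in the triangulated category $\cA^+$ generated by the vertical motives and the intermediate extensions of the motives $h^i(X)(m)$, with $X/\Q$ smooth and projective.

\begin{theorem}[see Theorems \ref{t:poles} and \ref{t:main}]
Soul\'e's conjecture for regular projective schemes is equivalent to \textup{(O)} on the triangulated category generated by their twisted motives. Granting \textup{(O)} for all motives, Axiom \ref{a:mixed}, and Hypotheses \ref{h:height} and \ref{h:fe}, the conjectures of Beilinson and Tate together are equivalent to \textup{(P)} and \textup{(S)} on $\cA^+$.
\end{theorem}

This is \cite[Theorems 5.8 and 5.9]{Sch} under fewer axioms, with one difference: the second equivalence is printed there with $\cA$ in place of $\cA^+$. We prove the printed forward implication in a stronger form. We prove the printed converse except for one assertion: from (S) on $\cA$ alone we obtain Beilinson's value formula only for the alternating product over $i$, not for each $h^i(X)(m)$. The argument of \cite{Sch} also needs $\cA^+$ at this point; see Remark \ref{r:accessible}.

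The proof in \cite{Sch} rests on a conjectural theory of mixed motives and weights over $\Z$, and on the computation of the cohomology of intermediate extensions that is the main result of \cite{Schf}. We need neither. We extend a pure motive from $\Q$ to $\Z$ by one truncation at each bad prime, and read off its cohomology from the localization sequence. This leaves two unwanted terms. They need not be controlled in advance: given (O), their vanishing \emph{is} Beilinson's order formula, and it also follows from (P). Away from the central point, what remains is linear algebra in a single real vector space. This space has three volume forms, and their ratios are Beilinson's regulator and the factor in the functional equation. In particular, no functional equation over $\Z$ is needed.

Several ingredients are due to others. The use of intermediate extensions in this context is Huber's idea, carried out in \cite{Schf,Sch}. The truncation formula is Deligne's \cite[2.1.11]{BBD}. That $t$-structures over fields govern those over a base is the theme of \cite{Bo}. The identification of integral with unramified classes adapts an argument of Jannsen and Scholl \cite{Scholl}, and the tensor square in Theorem \ref{t:perfect} imitates \cite[1.8.4]{Weil2}. The sequence \eqref{e:three} is a case of the six-term sequence of Fontaine and Perrin-Riou \cite{FPR}. Flach and Morin \cite[\S2]{FM} independently stated (P) for regular proper schemes and related it to Beilinson's conjectures. Section \ref{s:fe} follows Deligne's treatment of critical values \cite[\S5]{De}; the comparison of the two $\Q$-structures in the non-critical case is also known, see \cite{Ja}.

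\section{Preliminaries}

\subsection{Determinants}

We write $\equiv$ for equality up to a factor in $\Q^\times$. For a finite-dimensional graded vector space put $\det H^*=\bigotimes_n(\det H^n)^{(-1)^n}$. A \emph{$\Q$-structure} on a real line is a generator, given up to $\Q^\times$. Exact sequences give isomorphisms of determinant lines, so generators can be multiplied and divided. In particular, the quotient of two generators of the same line is a real number.

\subsection{Motives}

Let $\D(S)$ be the category of constructible Beilinson motives over $S$ \cite{CD}. For $f\colon X\to S$ put $h(X)=f_*\one$. Over any base we write $H^n(M)=\Hom(\one,M[n])$, and over $\Q$ we also write $M^\dagger=M^\vee(1)$. We use the following facts from \cite{CD}: the six functors, localization, absolute purity, biduality $M^{\vee\vee}=M$, the formula
\[
H^n(X,m):=H^n(h(X)(m))=K_{2m-n}(X)^{(m)}_\Q\qquad(X\text{ regular}),
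\]
and continuity, which says that $\D(\Q)$ is the $2$-colimit of the $\D(U)$ over the non-empty open subschemes $j\colon U\to\Spec\Z$.

Write $M_\eta$ for the generic fibre of $M\in\D(\Z)$ and $i_p$ for the inclusion of $\Spec\Fp$. By continuity and localization, the vertical motives are the finite sums of motives $i_{p*}B$, and there is a long exact sequence
\begin{equation}\label{e:loc}
\bigoplus_p\Hom(i_p^*M,i_p^!M')\to\Hom(M,M')\to\Hom(M_\eta,M'_\eta)\to\bigoplus_p\Hom(i_p^*M,i_p^!M'[1]).
\end{equation}
Purity, $i_p^!\one=\one(-1)[-2]$, and biduality give
\begin{equation}\label{e:dual}
i_p^!M=(i_p^*M^\dagger)^\vee[-2],\qquad (i_{p*}B)^\dagger=i_{p*}(B^\vee)[-2].
\end{equation}
When working at $p$ we fix a prime $\ell\ne p$. The $\ell$-adic realization $(-)_\ell$ over $\Z[1/\ell]$ commutes with the six functors \cite{Ay,CDet}. If $I_p$ is the inertia group, localization therefore realizes to a Frobenius-equivariant triangle
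\begin{equation}\label{e:inertia}
(i_p^!M)_\ell\to(i_p^*M)_\ell\to R\Gamma(I_p,M_{\eta,\ell}).
\end{equation}

\begin{lemma}\label{l:spread}
Every object and every distinguished triangle of $\D(\Q)$ extends to $\D(\Z)$. If $M_\eta\cong M'_\eta$, there are maps $M\leftarrow M''\to M'$ with vertical cones.
\end{lemma}

\begin{proof}
Spread out over some $U$ and apply $j_!$. In the second assertion take $M''=j_!j^*M\cong j_!j^*M'$.
\end{proof}

The next axiom follows from the part of \cite[Axiom 1.2]{Sch} that concerns fields. It is in force throughout, except in Theorem \ref{t:poles}.

\begin{axiom}\label{a:mixed}
Let $k$ be $\Q$ or $\Fp$.
\begin{enumerate}[(i)]
\item $\D(k)$ has a bounded $t$-structure. The realization functors are $t$-exact, and faithful on the heart.
\item For $A,B$ in the heart, $\Hom(A,B[n])=0$ if $k=\Fp$ and $n>0$, or $k=\Q$ and $n>1$.
\item Homological and numerical equivalence agree. Every object of the heart is a successive extension of pure motives.
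\end{enumerate}
Here $h^i(X)$ is the $i$-th cohomology object of $h(X)$, and a \emph{pure motive of weight $w=i-2m$} is a direct summand of $h^i(X)(m)$, with $X/k$ smooth, projective and equidimensional.
\end{axiom}

(In the setting of \cite{Sch}, faithfulness follows from exactness, the weight filtration, and the identification of pure objects with homological motives.)

By (i), an object lives in the same degrees as its realization, so the heart is stable under duals and tensor products. By (ii), every object is the sum of its shifted cohomology objects; thus $h(X)\cong\bigoplus h^i(X)[-i]$. By the K\"unneth formula and Poincar\'e duality, pure motives over $\Q$ are stable under $\otimes$ and $\dagger$, and $\dagger$ changes the weight $w$ to $-2-w$. It also preserves the class of motives $h^i(X)(m)$.

Let $N$ be pure of weight $w$ over $\Q$. Then $H^n(N)=0$ for $n\neq0,1$, and
\begin{equation}\label{e:vanish}
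H^0(N)=0\ \text{ if }w\ne0,\qquad H^1(N)=0\ \text{ if }w\ge0.
\end{equation}
The first assertion follows from faithfulness and the weights of the realization. The second holds because $H^1(N)$ is a summand of $K_{-w-1}(X)_\Q$. Faithfulness also gives
\[
H^0(h^{2m}(X)(m))=\CH^m(X)_\Q/\mathrm{hom},\qquad H^1(h^{2m-1}(X)(m))=\CH^m(X)_{\Q,\mathrm{hom}}.
\]
So by (iii) the pairing $H^0(N)\times H^0(N^\vee)\to\Q$ is perfect.

\section{Arakelov motivic cohomology}\label{s:Ar}

\subsection{Deligne cohomology}\label{s:Del}

The real Deligne cohomology of $M\in\D(\Z)$ depends only on $M_\eta$. It lies in a long exact sequence
\begin{equation}\label{e:Del}
\dots\to\HD^n(M)\to H^n_\rB(M)^+_\RR\to(H^n_\dR(M)/F^0)_\RR\to\HD^{n+1}(M)\to\dots,
\end{equation}
where $\pm$ refers to the eigenspaces of complex conjugation $F_\infty$. Betti and de Rham cohomology are $\Q$-vector spaces, so $\det\HD^*(M)$ has a $\Q$-structure.

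Let $N$ be pure of weight $w$ over $\Q$. Put $W=N_\dR\otimes\RR$ and $\Phi=F^0W$. The comparison isomorphism gives
\[
W=W^+\oplus W^-,\qquad W^+=N_\rB^+\otimes\RR,\quad W^-=(2\pi\ii)^{-1}N_\rB^-\otimes\RR.
\]
The groups $\HD^0(N)$ and $\HD^1(N)$ are the kernel and cokernel of $\alpha_N\colon W^+\to W/\Phi$, and the others vanish. For $N^\dagger$, the three spaces $W,W^+,\Phi$ are replaced by $W^\vee$ and the annihilators of $W^+$ and $\Phi$. Hence the transpose of $\alpha_{N^\dagger}$ is the projection $\Phi\to W^-$, compatibly with the $\Q$-structures. Thus
\begin{equation}\label{e:V}
V:=W^+\cap\Phi=\underbrace{\ker(W^+\to W/\Phi)}_{\HD^0(N)}=\underbrace{\ker(\Phi\to W^-)}_{\HD^1(N^\dagger)^\vee}.
\end{equation}
Up to sign, this duality is the cup product into $\HD^1(\one(1))=\RR$; see \cite[\S3]{EV} and \cite[\S2.2]{FM}. If $w<0$, then $V\subset F^0\cap\overline{F^0}=0$. Therefore
\begin{equation}\label{e:Dvanish}
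\HD^0(N)=0\ \text{ if }w\le-1,\qquad\HD^1(N)=0\ \text{ if }w\ge-1.
\end{equation}

\subsection{The Arakelov pairing}

Deligne cohomology is represented by a ring spectrum, whose unit induces the Beilinson regulator $r$ \cite{HS,SchA}. Let $\widehat\one$ be the fibre of the unit map, taken with real coefficients, and put $\Hh^n(M)=\Hom(M^\vee,\widehat\one[n])$. There is a long exact sequence
\begin{equation}\label{e:hat}
\dots\to\Hh^n(M)\to H^n(M)_\RR\xrightarrow{r}\HD^n(M)\xrightarrow{\partial}\Hh^{n+1}(M)\to\dots.
\end{equation}
A class $y\in H^{2-n}(M^\dagger)$ is a map $M\to\one(1)[2-n]$. Its \emph{Arakelov pairing} with $x\in\Hh^n(M)$ is
\[
\langle x,y\rangle=y_*x\in\Hh^2(\one(1))=\HD^1(\one(1))=\RR.
\]
As $\partial$ is natural in $M$, we have
\begin{equation}\label{e:cup}
\langle\partial a,y\rangle=\pm\,a\cup r(y).
\end{equation}
For $M=i_{p*}\one$ the canonical generators pair to $\pm\log p$ \cite[Theorem 6.4(i)]{SchA}.

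Assume that $H^*(M)$ and $H^*(M^\dagger)$ are finite-dimensional. Then \eqref{e:hat} gives a $\Q$-structure on $\det\Hh^*(M)=\det H^*(M)_\RR\otimes(\det\HD^*(M))^{-1}$. If (P) holds, the pairings identify $\det\Hh^*(M)\otimes\det H^*(M^\dagger)_\RR$ with $\RR$. By definition, $\Pi(M)\in\RR^\times/\Q^\times$ is the image of the $\Q$-structure.

\begin{lemma}\label{l:thick}
The motives satisfying \textup{(P)} form a thick subcategory, and $\Pi$ is multiplicative in distinguished triangles.
\end{lemma}

\begin{proof}
The maps $\Hh^n(M)\to H^{2-n}(M^\dagger)_\RR^\vee$ form a morphism of cohomological functors. The first claim thus follows from the five lemma, and for the second it suffices that the $\Q$-structure be multiplicative. The sequences \eqref{e:Del} and \eqref{e:hat} come from fibre sequences of mapping complexes, which are exact in $M$. A triangle of motives therefore gives $3\times3$ diagrams of short exact sequences of complexes. The determinant is compatible with such diagrams \cite{KM}.
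\end{proof}

\section{$L$-functions of motives over $\Z$}\label{s:L}

Let $\Fr$ be the geometric Frobenius. For $M\in\D(\Z)$ and for $N$ pure over $\Q$, put
\[
L(M,s)=\prod_p\det\bigl(1-\Fr\,p^{-s}\mid(i_p^*M)_\ell\bigr)^{-1},\qquad
L(N,s)=\prod_p\det\bigl(1-\Fr\,p^{-s}\mid N_\ell^{I_p}\bigr)^{-1}.
\]
The determinant on a complex is the alternating product over its cohomology, so $L(M,s)$ is multiplicative in triangles.

\emph{From now on, except in Theorem \ref{t:poles}, we assume \textup{(O)} for all $M\in\D(\Z)$.} The same assumption is made in \cite[Theorem 5.9]{Sch}.

\subsection{Vertical motives and the Tate conjecture}

\begin{proposition}\label{p:Fp}
\leavevmode
\begin{enumerate}[(i)]
\item For $B\in\D(\Fp)$, the map $H^n(B)\to H^n(B_\ell)$ is injective. For $B$ in the heart, $\Hom(B,\one)\neq0$ if and only if $1$ is an eigenvalue of $\Fr$ on $B_\ell$.
\item Vertical motives satisfy \textup{(P)} and \textup{(S)}.
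\item For $X$ smooth and projective over a finite field, rational and numerical equivalence agree up to torsion. Moreover the Tate conjecture holds: cycle classes span the Galois invariants of $H^{2m}(\overline X,\Q_\ell(m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Axiom \ref{a:mixed}(i) and (ii), every object of $\D(\Fp)$ is a finite sum of shifts of simple objects of the heart. The object $\one$ is simple, since its endomorphism ring is $\Q$. For (i) and (ii) we may thus take $B$ simple. By \eqref{e:dual}, the Arakelov pairings of $i_{p*}B$ are between $\Hom(\one,B[n])_\RR$ and $\Hom(B[n],\one)_\RR$.

If $B=\one$, then (i) and (P) are clear, $\Pi\equiv\log p$, and $L^*=1/\log p$.

If $B\not\cong\one$, all these groups vanish. So (P) holds, $\Pi\equiv1$, and (O) says that $1$ is not an eigenvalue of $\Fr$ on $B_\ell$. The motive $B$ is cut out of some $h(X)(m)[i]$ by an algebraic correspondence. By the Lefschetz trace formula, the characteristic polynomial of $\Fr$ on $B_\ell$ is therefore rational and independent of $\ell$. Hence $L(i_{p*}B,0)\in\Q^\times$. This proves (i) and (ii).

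For (iii), regard $X$ as an $\Fp$-scheme, which changes neither statement. The composition pairing $\Hom(\one,B)\times\Hom(B,\one)\to\Q$ is perfect for shifts of simple objects, hence for all $B$. For $B=h(X)(m)[2m]$ it is the intersection pairing on Chow groups. Finally, the Frobenius invariants in $h^{2m}(X)(m)_\ell$ lie in the summands isomorphic to $\one$, and these are spanned by cycle classes.
\end{proof}

\subsection{Intermediate extensions}

Let $N\subset h^i(X)(m)$ be pure of weight $w$ over $\Q$. If $w\ge-1$, put $\HZ(N)=H^1(N)$. If $w\le-2$, choose a projective flat model $\cX/\Z$ of $X$, and let $\HZ(N)$ consist of the classes in $H^1(N)\subset H^{i+1}(X,m)$ that come from $H^{i+1}(\cX,m)$. Part (iv) of the next proposition shows that the choice does not matter.

\begin{definition}
An \emph{intermediate extension} of $N$ is a motive $E\in\D(\Z)$ with an isomorphism $E_\eta\cong N$, such that $i_p^*E$ and $i_p^!E[2]$ lie in the heart of $\D(\Fp)$ for all $p$.
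\end{definition}

Up to a shift, this is the usual description of $j_{!*}$ by stalks and costalks \cite[1.4.24]{BBD}. So if mixed motives over $\Z$ exist, $E^\vee[1]$ is the motive called $E$ in \cite{Sch}.

\begin{proposition}\label{p:E}
\leavevmode
\begin{enumerate}[(i)]
\item An intermediate extension $E$ exists. It is unique and functorial in $N$, and $E^\dagger$ is the intermediate extension of $N^\dagger$.
\item One has $(i_p^*E)_\ell=N_\ell^{I_p}$. Hence $L(E,s)=L(N,s)$.
\item One has $H^0(E)=H^0(N)$ and $H^n(E)=0$ for $n\ne0,1,2$, and there is an exact sequence
\begin{equation}\label{e:four}
0\to H^1(E)\to H^1(N)\to\bigoplus_p\Hom(i_p^*E^\dagger,\one)\to H^2(E)\to0.
\end{equation}
\item If $w\ne-1$, then $H^1(E)=\HZ(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Spread $N$ out to a summand $N_U$ of $h(X_U)(m)[i]$, with $X_U/U$ smooth and projective. The realization of $N_U$ has lisse cohomology sheaves, so it is a lisse sheaf in degree $0$. Its stalks lie in degree $0$ and its costalks in degree $2$, as required at the primes of $U$. For $p\notin U$, the motive $K_p=i_p^*j_*N_U$ has realization $R\Gamma(I_p,N_\ell)$, so it lives in degrees $0$ and $1$. Define $E$ by a triangle
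\[
E\to j_*N_U\to\bigoplus_{p\notin U}i_{p*}\tau_{\ge1}K_p.
\]
Then $i_p^*E=\tau_{\le0}K_p$, and $i_p^!E=(\tau_{\ge1}K_p)[-1]$ because $i_p^!j_*=0$. This proves existence. For two intermediate extensions, the outer terms of \eqref{e:loc} vanish for degree reasons. This gives uniqueness and functoriality. The claim on $E^\dagger$ follows from \eqref{e:dual}.

(ii) Take $H^0$ in \eqref{e:inertia}.

(iii) By \eqref{e:dual} and Axiom \ref{a:mixed}(ii), $H^n(i_p^!E)$ is $\Hom(i_p^*E^\dagger,\one)$ for $n=2$ and zero otherwise. Insert this into \eqref{e:loc}.

(iv) For $w\ge0$ both groups vanish, so let $w\le-2$. Consider any $M\in\D(\Z)$ such that $1$ is not an eigenvalue of $\Fr$ on $H^1((i_p^*M)_\ell)$, for any $p$. We claim that $x\in H^1(M_\eta)$ comes from $H^1(M)$ if and only if its realization $x_p\in H^1(I_p,M_{\eta,\ell})$ is zero for all $p$.

By \eqref{e:loc}, the obstructions to lifting $x$ lie in the groups $H^2(i_p^!M)$. By Proposition \ref{p:Fp}(i) they vanish if and only if their realizations do. These realizations are the images of the $x_p$ in the exact sequence
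\[
H^1((i_p^*M)_\ell)\to H^1(I_p,M_{\eta,\ell})\to H^2((i_p^!M)_\ell).
\]
The class $x_p$ is fixed by $\Fr$, and by assumption the kernel of the second map has no non-zero fixed vector. The claim follows.

It applies to $M=E$, where $H^1((i_p^*E)_\ell)=0$. It also applies to $M=h(\cX)(m)[i]$, since $H^{i+1}(\cX_{\overline{\mathbb F}_p},\Q_\ell(m))$ has weights at most $w+1<0$ \cite[3.3.4]{Weil2}. As $N$ is a direct summand of $h(X)(m)[i]$, the two resulting conditions on $x\in H^1(N)$ are the same.
\end{proof}

\section{When is the Arakelov pairing perfect?}

We recall Beilinson's conjecture \cite{Be1,Be2}. Write $z\colon H^0(N^\vee)_\RR\to W^\vee\to\HD^1(N^\dagger)$ for the map given by the de Rham cycle class.

\begin{conjecture}[Beilinson]\label{c:Be}
Let $N$ be pure of weight $w$ over $\Q$.
\begin{itemize}
\item[(A)] One has $\ord_{s=0}L(N,s)=\dim\HZ(N^\dagger)-\dim H^0(N^\dagger)$.
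\item[(B)] If $w=-1$, the height pairing $H^1(N)_\RR\times H^1(N^\dagger)_\RR\to\RR$ is perfect. If $w\ge0$, the map
\[
(z,r)\colon H^0(N^\vee)_\RR\oplus\HZ(N^\dagger)_\RR\to\HD^1(N^\dagger)
\]
is an isomorphism.
\item[(C)] If $w\ge-1$, then $L^*(N)\equiv R(N)$. For $w=-1$, the number $R(N)$ is $\det\alpha_N$ times the determinant of the height pairing. For $w\ge0$ it is $\det(z,r)$, where the determinant of the target has the $\Q$-structure dual to that of $\det\HD^0(N)$.
\end{itemize}
\end{conjecture}

For $N=h^i(X)(m)$, the hard Lefschetz isomorphism $N^\dagger\cong h^i(X)(i+1-m)$ turns this into \cite[Conjecture 5.14]{Sch}. From now on we also assume \cite[Conjecture 5.6]{Sch}, in the following form.

\begin{hypothesis}\label{h:height}
For $N=h^{2m-1}(X)(m)$, the Arakelov pairing of $\Hh^1(E)=H^1(E)_\RR$ with $H^1(E^\dagger)_\RR$ is the restriction of the height pairing.
\end{hypothesis}

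By functoriality, the same then holds for all pure motives of weight $-1$. Consider the following condition on a pure motive $N$ with intermediate extension $E$:
\begin{equation}\label{e:star}
H^1(E)=\HZ(N)\quad\text{and}\quad H^2(E)=0.\tag{$*$}
\end{equation}

\begin{lemma}\label{l:A}
Part \textup{(A)} holds for $N$ if and only if $N^\dagger$ satisfies \eqref{e:star}.
\end{lemma}

\begin{proof}
By Proposition \ref{p:E}, $H^1(E^\dagger)\subset\HZ(N^\dagger)$, and (O) for $E$ reads
\[
\ord_{s=0}L(N,s)=-\dim H^0(N^\dagger)+\dim H^1(E^\dagger)-\dim H^2(E^\dagger).
\]
So (A) says that $\dim\bigl(\HZ(N^\dagger)/H^1(E^\dagger)\bigr)+\dim H^2(E^\dagger)=0$.
\end{proof}

\begin{lemma}\label{l:B}
Suppose that $w\ge-1$ and that $N$ and $N^\dagger$ satisfy \eqref{e:star}. Then \textup{(B)} for $N$ is equivalent to \textup{(P)} for $E$. If $w\ge0$, it is also equivalent to \textup{(P)} for $E^\dagger$, and to the exactness of
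\begin{equation}\label{e:three}
0\to H^0(N)_\RR\xrightarrow{r}V\xrightarrow{r^\vee}\HZ(N^\dagger)_\RR^\vee\to0.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{e:vanish}, \eqref{e:Dvanish} and \eqref{e:hat}. If $w=-1$, all Deligne cohomology vanishes, and the only pairing to consider is the height pairing.

Let $w\ge0$. The first map of \eqref{e:three} is injective, as $H^0(N)\subset N_\rB$. The composite is zero by \eqref{e:cup}, as $\partial r=0$. The only groups that can be non-zero in the pairings for $E$ and $E^\dagger$ are
\[
\Hh^1(E)=V/H^0(N)_\RR,\quad H^1(E^\dagger)=\HZ(N^\dagger),\quad H^0(E)=H^0(N),
\]
and $\Hh^1(E^\dagger)$, $\Hh^2(E^\dagger)$, which are the kernel and cokernel of $r\colon\HZ(N^\dagger)_\RR\to V^\vee$. By \eqref{e:cup}, (P) for $E$ says that \eqref{e:three} is exact, and (P) for $E^\dagger$ says that its dual is exact.

The transpose of Beilinson's map is
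\begin{equation}\label{e:transpose}
(z^\vee,r^\vee)\colon V\to H^0(N^\vee)^\vee_\RR\oplus\HZ(N^\dagger)^\vee_\RR.
\end{equation}
It maps $H^0(N)_\RR$ isomorphically onto the first summand, by the perfect rational pairing $H^0(N)\times H^0(N^\vee)\to\Q$. So it is bijective exactly when \eqref{e:three} is exact.
\end{proof}

\begin{theorem}\label{t:perfect}
The following are equivalent:
\begin{enumerate}[(i)]
\item \textup{(P)} holds for all accessible motives.
\item \textup{(P)} holds for all motives in $\D(\Z)$.
\item \textup{(A)} and \textup{(B)} hold for all motives $h^i(X)(m)$.
\item \textup{(A)} and \textup{(B)} hold for all pure motives over $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) are trivial. Vertical motives satisfy (P). By Lemmas \ref{l:spread} and \ref{l:thick}, there is therefore a thick subcategory $\mathcal P\subset\D(\Q)$ such that $M$ satisfies (P) if and only if $M_\eta\in\mathcal P$. By Axiom \ref{a:mixed}, (ii) holds as soon as $\mathcal P$ contains all $h^i(X)(m)$.

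(i)$\Rightarrow$(ii). By \cite[Theorem 8.2]{dJ}, each component of $X$ has an alteration $\cY_\Q$, with $\cY/\Z$ regular, projective and flat. The motive of that component is a summand of $h(\cY_\Q)$.

(iii)$\Rightarrow$(ii). By Lemma \ref{l:A}, all $h^i(X)(m)$ satisfy \eqref{e:star}. By Lemma \ref{l:B} they lie in $\mathcal P$; those of weight at most $-2$ occur there as $N^\dagger$.

(ii)$\Rightarrow$(iv). By the two lemmas it suffices to prove \eqref{e:star} for every pure $N$. We have $\Hh^0(E^\dagger)=0$, since $r$ is injective on $H^0(N^\dagger)_\RR$. So (P) gives $H^2(E)=0$.

It remains to show $H^1(E)=H^1(N)$ when $w=-1$. Suppose not. By \eqref{e:four} and Propositions \ref{p:Fp}(i) and \ref{p:E}(ii), there is a prime $p$ such that $\Fr$ fixes a non-zero vector $t\in(N^\dagger_\ell)^{I_p}$. Define $N_1$ by $N_1^\dagger=N^\dagger\otimes N^\dagger$, and let $E_1$ be its intermediate extension. By the same propositions, the vector $t\otimes t$ shows that $\Hom(i_p^*E_1^\dagger,\one)\ne0$. But $N_1$ has weight $0$, so $H^1(N_1)=0$. Now \eqref{e:four} gives $H^2(E_1)\ne0$, contrary to the previous paragraph.
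\end{proof}

\section{Which special $L$-values does the pairing predict?}

We begin with orders of vanishing. For a connected regular projective scheme $\cY/\Z$ of dimension $d$, not necessarily flat, Soul\'e's conjecture \cite{So} states that
\begin{equation}\label{e:Soule}
\ord_{s=m}\zeta(\cY,s)=\sum_{k}(-1)^{k+1}\dim K_k(\cY)^{(d-m)}_\Q\qquad(m\in\Z).
\end{equation}
This includes the assertion that both sides are defined. The objects of the triangulated category generated by the motives $h(\cY)(m)$ of such schemes are called \emph{easily accessible}. The next theorem uses none of our assumptions.

\begin{theorem}\label{t:poles}
Soul\'e's conjecture for regular projective schemes is equivalent to \textup{(O)} for easily accessible motives.
\end{theorem}

\begin{proof}
Let $M=h(\cY)(m)$. Proper base change and Grothendieck's trace formula give $L(M,s)=\zeta(\cY,s+m)$. Purity gives $M^\dagger=h(\cY)(d-m)[2d-2]$, so $H^n(M^\dagger)=K_{2-2m-n}(\cY)^{(d-m)}_\Q$. Thus (O) for $M$ is \eqref{e:Soule}. Both sides of (O) are additive in triangles.
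\end{proof}

For the values we need the last two assumptions of \cite[Theorem 5.9]{Sch}, both taken from \cite{De}.

\begin{hypothesis}\label{h:fe}
Every pure motive $N$ over $\Q$ satisfies the functional equation
\[
L_\infty(N,s)L(N,s)=\epsilon(N,s)\,L_\infty(N^\dagger,-s)L(N^\dagger,-s),
\]
with $L_\infty$ and $\epsilon$ as in \cite[5.2, 5.3]{De}. Every pure motive of rank one is a Tate twist of the Artin motive of a character with values in $\{\pm1\}$ \cite[Conjecture 6.6]{De}.
\end{hypothesis}

Granting (B), define $c(N)\in\RR^\times/\Q^\times$ by
\[
c(N)=L^*(N)/R(N)\ \text{ if }w\ge-1,\qquad c(N)=c(N^\dagger)\ \text{ if }w\le-2.
\]
Part (C) of Beilinson's conjecture says that $c(N)=1$.

\begin{theorem}\label{t:main}
Assume Axiom \ref{a:mixed}, Hypotheses \ref{h:height} and \ref{h:fe}, and \textup{(O)} for all motives in $\D(\Z)$. The following are equivalent:
\begin{enumerate}[(i)]
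\item Conjecture \ref{c:Be} holds for all motives $h^i(X)(m)$. Over finite fields, the Tate conjecture holds, and rational and numerical equivalence agree up to torsion.
\item \textup{(P)} and \textup{(S)} hold on $\cA^+$.
\end{enumerate}
They imply \textup{(P)} and \textup{(S)} for all accessible motives. The equivalence remains true after either of the following changes.
\begin{enumerate}[(a)]
\item Replace $\cA^+$ by $\cA$, and replace part \textup{(C)} by the relations
\begin{equation}\label{e:alt}
\prod_i c\bigl(h^i(\cY_\Q)(m)\bigr)^{(-1)^i}=1
\end{equation}
for all regular, projective and flat $\cY/\Z$ and all $m$.
\item Replace $\cA^+$ by $\D(\Z)$, and the motives $h^i(X)(m)$ by all pure motives.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements over finite fields hold by Proposition \ref{p:Fp}. By Theorem \ref{t:perfect}, each side of each of the three equivalences implies (P) for all motives and (A), (B) for all pure motives. We may therefore assume these.

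The class $e(M)=L^*(M)\Pi(M)\in\RR^\times/\Q^\times$ is multiplicative in triangles and trivial on vertical motives. By Lemma \ref{l:spread} it depends only on $M_\eta$ and defines a homomorphism
\[
e\colon K_0(\D(\Q))\to\RR^\times/\Q^\times.
\]
Statement (S) for $M$ says that $e(M_\eta)=1$. We claim that
\[
e(N)=c(N)\quad\text{for every pure motive }N.
\]
For $w\ge-1$ this follows from $L(E,s)=L(N,s)$ and Lemma \ref{l:reg} below. For $w\ge0$, Lemmas \ref{l:reg} and \ref{l:fe} give $e(N^\dagger)=e(N)$. This covers the remaining weights.

It remains to evaluate $e$ on generators. The generic fibres of the objects of $\cA^+$ span the subgroup generated by the classes $[h^i(X)(m)]$. For $\cA$ the generators are $[h(\cY_\Q)(m)]=\sum_i(-1)^i[h^i(\cY_\Q)(m)]$. For $\D(\Z)$ they are the classes of all pure motives. This gives the three equivalences. Finally $\cA\subset\cA^+$, by Lemma \ref{l:spread} and the decomposition $h(\cY_\Q)\cong\bigoplus h^i(\cY_\Q)[-i]$.
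\end{proof}

\begin{remark}\label{r:accessible}
In \cite[Theorem 5.9]{Sch}, (i) is stated to be equivalent to (P) and (S) on $\cA$. The proof there obtains (C) for $h^i(X)(m)$ from (S) for its intermediate extension \cite[Theorem 5.18]{Sch}, so it uses (S) on $\cA^+$. Whether intermediate extensions are accessible is left open in \cite[Remark 5.10]{Sch}. If they are, then $\cA=\cA^+$ and Theorem \ref{t:main} is the printed statement. We do not prove this, nor do we deduce (C) from (S) on $\cA$ in any other way. By (a), that deduction amounts to showing that the relations \eqref{e:alt} force every $c(h^i(X)(m))$ to be $1$.
\end{remark}

In the two remaining lemmas we assume the equivalent conditions of Theorem \ref{t:perfect}, so that \eqref{e:star} holds for all pure motives. For $N$ pure, put $d=\dim N_\rB$ and $d^-=\dim N_\rB^-$. Let $\delta(N)$ be the determinant of the comparison isomorphism $N_\rB\otimes\CC\to N_\dR\otimes\CC$ in rational bases.

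\subsection{Relation to Beilinson's regulator}

\begin{lemma}\label{l:reg}
If $w\ge-1$, then $\Pi(E)\equiv R(N)^{-1}$. If $w\ge0$, then moreover
\[
\Pi(E^\dagger)/\Pi(E)\equiv(2\pi\ii)^{-d^-}\delta(N).
\]
\end{lemma}

\begin{proof}
Let $w=-1$. Then $\HD^*(N)=0$, and the $\Q$-structure on $\det\HD^*(N)=\RR$ is $\det\alpha_N$. It enters $\Pi(E)$ with exponent $-1$. So does the determinant of the height pairing, which sits in degree $1$.

Let $w\ge0$. Choose rational generators $b^\pm,\varphi,\omega$ of $\det W^\pm$, $\det\Phi$, $\det W$. The first two come from $N_\rB^+$ and $(2\pi\ii)^{-1}N_\rB^-$, the last two from $N_\dR$. The line $\det V$ has three $\Q$-structures: one, $u$, from \eqref{e:three}, and two from \eqref{e:V}, namely
\[
v_1=b^+\varphi/\omega,\qquad v_2=\varphi/b^-.
\]
Here $v_1$ is the $\Q$-structure of $\det\HD^*(N)=\det V$, and $v_2$ is that of $\det\HD^*(N^\dagger)=\det V$.

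For both $M=E$ and $M=E^\dagger$, the line defining $\Pi(M)$ is
\[
\det H^0(N)_\RR\otimes\bigl(\det\HZ(N^\dagger)_\RR\bigr)^{-1}\otimes(\det V)^{-1}.
\]
By the proof of Lemma \ref{l:B}, in both cases the pairings trivialize it through \eqref{e:three}. Hence
\[
\Pi(E)\equiv u/v_1,\qquad\Pi(E^\dagger)\equiv u/v_2.
\]
The map \eqref{e:transpose} is rational on $H^0(N)$ and induces $r^\vee$ on the quotient, so it sends $u$ to a rational generator. Thus $R(N)\equiv v_1/u$. Finally, $v_1/v_2\equiv b^+b^-/\omega\equiv(2\pi\ii)^{-d^-}\delta(N)$.
\end{proof}

\subsection{Relation to the functional equation}\label{s:fe}

\begin{lemma}\label{l:fe}
Under Hypothesis \ref{h:fe}, $L^*(N)/L^*(N^\dagger)\equiv(2\pi\ii)^{-d^-}\delta(N)$.
\end{lemma}

\begin{proof}
The left side is $\pm\epsilon(N,0)L_\infty^*(N^\dagger)/L_\infty^*(N)$. It therefore suffices to show that
\[
\epsilon(N,0)\equiv\ii^{d^-}\pi^{wd/2}\delta(N),\qquad L_\infty^*(N^\dagger)/L_\infty^*(N)\equiv\pi^{-wd/2-d^-}.
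\]

By \cite[Proposition 5.5]{De}, $\epsilon(N,0)\equiv\epsilon(\det N,0)$. The right side of the first formula is also unchanged when $N$ is replaced by $\det N$. So we may assume that $N$ is the $n$-th twist of the character of $\Q(\sqrt\Delta)$, where $\Delta$ is $1$ or a fundamental discriminant. Then $w=-2n$ and $\delta(N)\equiv(2\pi\ii)^n\sqrt\Delta$, and $(-1)^{d^-}$ is the sign of $(-1)^n\Delta$. Both sides are $\equiv\sqrt{|\Delta|}$.

For the second formula, recall that $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$ and $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. Up to $\Q^\times$, their leading coefficients at an integer $k$ are $\pi^{-k}$ and $\pi^{-\lfloor k/2\rfloor}$. The space $N_\rB\otimes\CC$ is a sum of $F_\infty$-stable planes of Hodge type $\{(a,b),(b,a)\}$ with $a<b$, and of lines of type $(a,a)$ on which $F_\infty=(-1)^{a+\nu}$ with $\nu\in\{0,1\}$. They contribute as follows.
\[
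\begin{array}{l|c|c|c}
&L_\infty(N,s)&L_\infty(N^\dagger,s)&L_\infty^*(N^\dagger)/L_\infty^*(N)\\\hline
\text{plane}&\Gamma_\CC(s-a)&\Gamma_\CC(s+1+b)&\pi^{-w-1}\\
\text{line, }F_\infty=1&\Gamma_\RR(s-a+\nu)&\Gamma_\RR(s+1+a+\nu)&\pi^{-w/2}\\
\text{line, }F_\infty=-1&\Gamma_\RR(s-a+\nu)&\Gamma_\RR(s+1+a+\nu)&\pi^{-w/2-1}
\end{array}
\]
Each plane contributes $2$ to $d$ and $1$ to $d^-$, so the product is $\pi^{-wd/2-d^-}$.
\end{proof}

\end{document}
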